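# A short proof of Exel's classification of stable and regular Fell bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that a regular Fell bundle over a locally compact group is the semidirect product bundle of a continuous twisted partial action, and that second countable bundles with stable unit fibre are regular. We give a short proof of both statements. It replaces the Brown–Green–Rieffel theorem by an elementary observation: a generic continuous section generates every fibre, both as a left and as a right module. The action comes from the polar decomposition of one such section.

## 1. The theorem

Let $\mathcal B=(B_t)_{t\in G}$ be a Fell bundle (C\*-algebraic bundle) over a locally compact group $G$. Put $A=B_e$, and let $E=C_0(\mathcal B)$ be the space of continuous sections vanishing at infinity. Square brackets denote closed linear span. We recall the definitions from [E1].

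A *twisted partial action* of $G$ on $A$ consists of closed ideals $D_t$, \*-isomorphisms $\theta_t:D_{t^{-1}}\to D_t$, and unitary multipliers $w(r,s)$ of $D_r\cap D_{rs}$, such that:

- **(a)** $D_e=A$ and $\theta_e=\mathrm{id}$;
- **(b)** $\theta_r(D_{r^{-1}}\cap D_s)=D_r\cap D_{rs}$;
- **(c)** $\theta_r(\theta_s(a))=w(r,s)\theta_{rs}(a)w(r,s)^*$ for $a\in D_{s^{-1}}\cap D_{(rs)^{-1}}$;
- **(d)** $w(e,t)=w(t,e)=1$;
- **(e)** $\theta_r(aw(s,t))\,w(r,st)=\theta_r(a)\,w(r,s)\,w(rs,t)$ for $a\in D_{r^{-1}}\cap D_s\cap D_{st}$.

It is *continuous* if two conditions hold. First, the family $(D_t)$ is continuous, meaning that $\{t:D_t\cap U\neq\emptyset\}$ is open for every open $U\subseteq A$. Second, $\theta_t(a)$, $w(r,s)a$ and $aw(r,s)$ are jointly continuous on their domains in $A\times G$ and $A\times G\times G$.

The *semidirect product bundle* is the subspace $\{a\delta_t=(a,t):a\in D_t\}$ of $A\times G$, with operations
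$$
(a\delta_r)(b\delta_s)=\theta_r\big(\theta_r^{-1}(a)b\big)w(r,s)\,\delta_{rs},\qquad
(a\delta_t)^*=\theta_t^{-1}(a^*)w(t^{-1},t)^*\,\delta_{t^{-1}}.
$$

With pointwise operations, $E$ is a ternary ring of operators with linking algebra
$$
L=\begin{pmatrix}[EE^*]&E\\ E^*&[E^*E]\end{pmatrix}.
$$
It is *regular* if some $v\in M(L)$ satisfies $vv^*=\operatorname{diag}(1,0)$ and $v^*v=\operatorname{diag}(0,1)$.

**Theorem** (Exel [E1, Theorem 7.3]).

1. *If $\mathcal B$ is second countable and $A$ is stable, then $E$ is regular.*
2. *If $E$ is regular, then $\mathcal B$ is isometrically isomorphic to the semidirect product bundle of a continuous twisted partial action of $G$ on $A$.*

Part 2 has no countability hypothesis.

### Previous work

Exel's proof develops the theory of ternary rings of operators, including their stability, ideals and products [E1, §§4–6]. It shows that $[EE^*]$ and $[E^*E]$ are stable and then applies the Brown–Green–Rieffel theorem [BGR, 3.3 and 3.4]. That theorem rests on Brown's stable isomorphism theorem [Br]. It can also be derived from Kasparov's stabilization theorem and an infinite direct sum argument [MP; La, Ch. 7].

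Buss and Exel [BE] prove an inverse semigroup version. They observe that the polar decomposition of a suitable element witnesses regularity, but they too quote [BGR] in the stable case.

Other work removes the twist. For saturated bundles this is done after stabilization in [PR, BMZ]. For countable discrete groups it is due to Sehnem; see [E2, Theorem 27.11]. For general bundles it is done up to strong equivalence in [ABF].

### What is new

Every proof of the stable case that I know relies on a stable isomorphism or absorption theorem. The proof below uses none, and it makes two simplifications.

- The existence problem is solved by Lemma 1, a few lines about Banach bimodules. Baire's theorem lets us treat the left and right module structures separately. We never need stability of $[EE^*]$ or $[E^*E]$.
- The theory of ideals and products of ternary rings is replaced by one commutation relation, (2) below, and a direct computation.

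The formulas $\theta_t=\operatorname{Ad}u_t$ and $w(r,s)=u_ru_su_{rs}^*$ are Exel's, and Lemma 2 is a version of [E1, 5.3]. The polar decomposition step follows [BE, §2]. Lemma 1 is modelled on the Baire category proof that the backward shift is supercyclic [BM, Ch. 1]. No result from these sources is assumed.

Section 6 is a supplement. It shows that Lemma 1 also removes the twist in the second countable stable case.

## 2. Background

Besides basic operator algebra theory, we use three general facts about bundles.

**(B1)** Every element of $\mathcal B$ is a value of a section in $E$. If $\mathcal B$ is second countable, then $E$ is separable [FD, II.13.19, II.14.10].

**(B2)** $\mathcal B$ has a strongly continuous \*-representation on a Hilbert space that is isometric on each fibre [FD, VIII.16.5].

**(B3)** Call a set of continuous sections *total* if its values span a dense subspace of each fibre. A fibrewise linear contraction between Banach bundles over the same base is continuous if it takes a total set of continuous sections to continuous sections [FD, II.13.16].

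A family of closed subspaces of $A$ with a total set of continuous sections is continuous, directly from the definition. Equivalently, its bundle projection is open, so it is a Banach bundle in the relative topology.

By (B2) we regard each $B_t$ as a closed subspace of $B(H)$, with $A$ acting nondegenerately. The bundle $\mathcal B$ keeps its own topology. Set
$$
D_t=[B_tB_t^*],\qquad p_t=\text{the projection onto }[B_tH]=[D_tH],\qquad C=C_0(G,A).
$$
Thus $p_e=1$. Both $E$ and $C$ consist of bounded functions $G\to B(H)$, which we multiply and adjoin pointwise.

The space $E$ is a $C$-bimodule, and $E=[EE^*E]$, as for any ternary ring of operators. Also $E=[AE]=[EA]$. Indeed, for $f\in E$, an approximate unit of $A$ converges uniformly on the relatively compact ranges of $ff^*$ and $f^*f$.

By (B1), $[EE^*]$ and $[E^*E]$ are total sets of continuous sections of $(D_t)$ and $(D_{t^{-1}})$. So these families of ideals are continuous.

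## 3. A generic element generates on both sides

**Lemma 1.** *Let $A$ be a stable C\*-algebra and $X$ a separable Banach $A$-bimodule with $X=[AX]=[XA]$. Then there is $\xi\in X$ such that $\xi A$ and $A\xi$ are both dense in $X$.*

*Proof.* Identify $A$ with $A\otimes\mathcal K$, and let $S$ be the unilateral shift. The isometries $S_n=1\otimes S^n\in M(A)$ satisfy $\|aS_n\|\to0$ for every $a\in A$.

For $y\in X$ and $\varepsilon>0$, the set
$$
U(y,\varepsilon)=\{x\in X:\ \|xa-y\|<\varepsilon\text{ for some }a\in A\}
$$
is open. To see that it is dense, choose $c\in A$ with $\|yc^*c-y\|<\varepsilon$ and put $v_n=S_nc\in A$. Let $x\in X$ and $\lambda>0$. Since $X=[XA]$, we have $xv_n\to0$, and therefore
$$
(x+\lambda yv_n^*)(\lambda^{-1}v_n)=\lambda^{-1}xv_n+yc^*c\ \longrightarrow\ yc^*c .
$$
So $x+\lambda yv_n^*\in U(y,\varepsilon)$ for large $n$. This element is within $\lambda\|y\|\|c\|$ of $x$, which proves density.

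Symmetrically, using $x+\lambda v_ny$, the set $\{x:\|ax-y\|<\varepsilon\text{ for some }a\in A\}$ is open and dense. Let $y$ run through a countable dense set and $\varepsilon$ through the numbers $1/k$. By Baire's theorem, all these sets have a common point $\xi$. ∎

## 4. Proof of Part 1

Call a family $u=(u_t)_{t\in G}$ in $B(H)$ a *trivialization* if

- **(T1)** $u_tu_t^*=p_t$ and $u_t^*u_t=p_{t^{-1}}$ for all $t$;
- **(T2)** $u^*E\subseteq C$ and $Eu^*\subseteq C$.

Since $E=[EE^*E]$ is a $C$-bimodule, (T2) and its adjoint give
$$
Eu^*\subseteq[EE^*],\qquad [EE^*]u\subseteq E,\qquad u^*E\subseteq[E^*E],\qquad u[E^*E]\subseteq E. \tag{1}
$$

**Lemma 2.** *$E$ is regular if and only if a trivialization exists.*

*Proof.* Given $u$, the inclusions (1) and their adjoints say that $v=\begin{pmatrix}0&u\\0&0\end{pmatrix}$ multiplies $L$ into itself on both sides. By (T1), $vv^*$ and $v^*v$ act on $L$ as $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$.

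Conversely, let $v\in M(L)$ witness regularity. Evaluation at $t$ represents $L$ on $H\oplus H$, with essential subspace $p_tH\oplus p_{t^{-1}}H$. Its canonical extension to $M(L)$ takes the two diagonal projections to $p_t\oplus0$ and $0\oplus p_{t^{-1}}$. Hence it takes $v$ to a matrix $\begin{pmatrix}0&u_t\\0&0\end{pmatrix}$ with $u_t$ satisfying (T1). For $f\in E$, the products of $v^*$ and $\begin{pmatrix}0&f\\0&0\end{pmatrix}$ in either order lie in $L$. This gives (T2). ∎

Now let $\mathcal B$ be second countable and $A$ stable. Apply Lemma 1 to $E$, and take the polar decompositions
$$
\xi(t)=u_t\,|\xi(t)|.
$$
By (B1), $\xi(t)A$ and $A\xi(t)$ are dense in $B_t$. Hence $[\xi(t)H]=p_tH$ and $[\xi(t)^*H]=p_{t^{-1}}H$, which is (T1). For $a\in A$ we have
$$
u^*(\xi a)=(\xi^*\xi)^{1/2}a\in C,\qquad (a\xi)u^*=a(\xi\xi^*)^{1/2}\in C,
$$
and (T2) follows by density. So $E$ is regular. ∎

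## 5. Proof of Part 2

Take a trivialization $u$. By (T1) and (T2), $u_e$ is a unitary multiplier of $A$. Thus $u_eE=E$, and so $u_e$ commutes with every $p_t$. It follows that $(u_e^*u_t)_t$ is again a trivialization, and we may assume $u_e=1$. Define
$$
\theta_t(a)=u_tau_t^*\quad(a\in D_{t^{-1}}),\qquad w(r,s)=u_ru_su_{rs}^* .
$$

**Step 1: the bundle maps.** Evaluating (1) at $t$ gives two pairs of linear contractions:
$$
\begin{aligned}
D_t&\to B_t,\quad a\mapsto au_t, &\qquad B_t&\to D_t,\quad b\mapsto bu_t^*,\\
D_{t^{-1}}&\to B_t,\quad a\mapsto u_ta, & B_t&\to D_{t^{-1}},\quad b\mapsto u_t^*b .
\end{aligned}
$$
By (T1) the maps in each row are mutually inverse, hence isometric. By (1) and (B3), all four are continuous as bundle maps. Composing two of them shows that $\theta_t$ is a bijection $D_{t^{-1}}\to D_t$ and that $\theta_t(a)$ is jointly continuous. By (T1), $\theta_t$ is a \*-isomorphism with inverse $a\mapsto u_t^*au_t$.

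**Step 2: a commutation relation.** Let $M_r$ be the weak operator closure of $B_r$. Then $M_rM_s\subseteq M_{rs}$ and $M_r^*=M_{r^{-1}}$. Also $u_r\in M_r$, because it is the strong limit of $a_iu_r\in B_r$ for an approximate unit $(a_i)$ of $D_r$.

Each $m\in M_r$ maps $p_sH$ into $p_{rs}H$, and $m^*$ maps $p_{rs}H$ into $p_sH$. Therefore
$$
mp_s=p_{rs}mp_s=p_{rs}m\qquad(m\in M_r). \tag{2}
$$
In particular $mp_{r^{-1}}=m$. Applying this to $u_ra\in M_r$ and to $u_ru_s\in M_{rs}$ gives
$$
\theta_r(a)\,u_r=u_ra,\qquad w(r,s)\,u_{rs}=u_ru_s. \tag{3}
$$
For $w=w(r,s)$, relation (2) also gives
$$
ww^*=u_rp_su_r^*=p_{rs}p_r,\qquad w^*w=u_{rs}p_{s^{-1}}u_{rs}^*=p_rp_{rs}. \tag{4}
$$

**Step 3: $w$ is a continuous family of unitary multipliers.** Put $I_{r,s}=D_r\cap D_{rs}$. Then
$$
I_{r,s}=[B_r(B_r^*B_{rs})B_{rs}^*]\subseteq[B_rB_sB_{rs}^*]\subseteq I_{r,s}.
$$
So the functions $x(r,s)=f(r)g(s)h(rs)^*$, for $f,g,h\in E$, form a total set of continuous sections of $(I_{r,s})$. So do their adjoints. Writing $b=f(r)$, $c=g(s)$ and $d=h(rs)$, we have
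$$
xw^*=\Big(b\,\big((c\,(u_{rs}^*d)^*)\,u_s^*\big)\Big)u_r^*,\qquad
x^*w=\Big(d\,\big(u_s^*((u_r^*b)\,c)\big)^*\Big)u_{rs}^* .
$$
Read from the inside out, each operation is an operation of $\mathcal B$ or a map from Step 1. Hence both expressions lie in $A$ and depend continuously on $(r,s)$.

It follows that right multiplication by $w$ or $w^*$ maps $I_{r,s}$ into $A$. Since $I_{r,s}=[I_{r,s}I_{r,s}]$ is an ideal, the image lies in $I_{r,s}$. By (B3), these two bundle maps are continuous. Taking adjoints gives the same conclusions for left multiplication. Finally, $w$ is unitary in $M(I_{r,s})$ by (4), since $p_r$ and $p_{rs}$ act as the identity on $I_{r,s}$.

**Step 4: the axioms.** Axiom (a) holds because $u_e=1$. Axiom (d) holds because $w(e,t)=w(t,e)=p_t$ is the unit of $M(D_t)$.

For closed ideals $I,J$ we have $I\cap J=[IJI]$. Step 1 therefore gives
$$
\begin{aligned}
\theta_r(D_{r^{-1}}\cap D_s)&=[B_rD_sB_r^*]\subseteq D_r\cap D_{rs},\\
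\theta_r^{-1}(D_r\cap D_{rs})&=[B_r^*D_{rs}B_r]\subseteq D_{r^{-1}}\cap D_s,
\end{aligned}
$$
which proves (b).

Axiom (c) is obtained by conjugating $a$ by both sides of $u_ru_s=w(r,s)u_{rs}$. For (e), use (3) on each side:
$$
\begin{aligned}
\theta_r(aw(s,t))\,w(r,st)&=u_r\,a\,w(s,t)\,u_{st}u_{rst}^*=u_rau_su_tu_{rst}^*,\\
\theta_r(a)\,w(r,s)\,w(rs,t)&=\theta_r(a)\,u_ru_su_tu_{rst}^*=u_rau_su_tu_{rst}^* .
\end{aligned}
$$
Thus $(D,\theta,w)$ is a continuous twisted partial action.

**Step 5: the isomorphism.** By Step 1, $\Phi(a\delta_t)=au_t$ is a homeomorphism from the semidirect product bundle onto $\mathcal B$, and it is linear and isometric on fibres. By (3) and (T1),
$$
\begin{aligned}
\Phi\big((a\delta_r)(b\delta_s)\big)&=\theta_r\big(\theta_r^{-1}(a)b\big)u_ru_s=u_r\theta_r^{-1}(a)\,b\,u_s=(au_r)(bu_s),\\
\Phi\big((a\delta_t)^*\big)&=(u_t^*a^*u_t)(u_t^*u_{t^{-1}}^*)\,u_{t^{-1}}=u_t^*a^*p_t=(au_t)^* .
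\end{aligned}
$$
So $\Phi$ preserves both operations. In particular, the Fell bundle axioms for this semidirect product are inherited from $\mathcal B$ and need no separate verification. This completes the proof of the Theorem. ∎

## 6. Supplement: removing the twist

This section is not needed for the Theorem. It gives the analogue of [E2, Theorem 27.11] for locally compact groups. The idea of using translations on $L^2(\mathcal B)$ comes from [PR, ABF]; I claim only the short derivation from Lemma 1.

**Proposition.** *If $\mathcal B$ is second countable and $A$ is stable, the action can be chosen with $w(r,s)=1$ for all $r,s$.*

*Proof.* Use right Haar measure, and let $(\rho_t\eta)(s)=\eta(st)$ on $L^2(G,H)$. Each $f\in C_c(\mathcal B)$ defines an operator $\hat f:H\to L^2(G,H)$ by $(\hat fh)(s)=f(s)h$. Let $X$ be the norm closure of these operators. It is an $A$-bimodule, with $A$ acting pointwise on $L^2(G,H)$.

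For $\varphi\in C_c(G)$, the map $f\mapsto\widehat{\varphi f}$ is a bounded bimodule map $E\to X$. Since $G$ is σ-compact, the ranges of countably many such maps have dense union. So $X$ satisfies the hypotheses of Lemma 1.

We have $\hat f^*\rho_t\hat g=\int f(s)^*g(st)\,ds$. For $b\in B_t$, the operator $\rho_t^*\hat fb$ comes from the section $s\mapsto f(st^{-1})b$. Hence
$$
X^*\rho_tX\subseteq B_t,\qquad \rho_t^*XB_t\subseteq X. \tag{5}
$$
Moreover $[X^*X]=A$, because $(\widehat{\varphi f})^*\widehat{\varphi g}\to f(e)^*g(e)$ when $\|\varphi\|_2=1$ and the support of $\varphi$ shrinks to $e$.

Take $\xi\in X$ from Lemma 1, with polar decomposition $\xi=V|\xi|$. Then
$$
A=[X^*X]=[\xi^*AX]=[\xi^*\xi A]\subseteq[\,|\xi|A\,]\subseteq A .
$$
So $|\xi|$ has dense range, $V$ is an isometry, and $VA=[\xi A]=X$. Put
$$
u_t=V^*\rho_tV,
$$
so that $u_e=1$ and $u_t^*=u_{t^{-1}}$.

The first inclusion in (5) gives $Au_tA\subseteq B_t$, whence $u_t=p_tu_t$. The second shows that $\rho_t^*Vp_t$ has range in $VH$, whence
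$$
\rho_t^*Vp_t=VV^*\rho_t^*Vp_t=Vu_t^*.
$$
Taking adjoints gives $u_rV^*=p_rV^*\rho_r$, and therefore
$$
u_ru_s=p_ru_{rs}. \tag{6}
$$
The case $s=r^{-1}$ gives (T1).

For $x\in X$ and $g\in E$, the map $t\mapsto\rho_t^*xg(t)\in X$ is continuous. For $x=\hat f$ this follows from the joint continuity of $f(st^{-1})g(t)$ and the compactness of the support of $f$. The general case follows by approximation. Thus, for $a\in A$, the function
$$
t\mapsto u_t^*ag(t)=V^*\rho_t^*(Va)g(t)
$$
lies in $C$. Since $E=[AE]$, we get $u^*E\subseteq C$. Applying this to the sections $t\mapsto g(t^{-1})^*$ and taking adjoints gives $Eu^*\subseteq C$.

So $u$ is a trivialization with $u_e=1$, and Section 5 applies. By (6), $w(r,s)=p_rp_{rs}$, which is the unit of $M(D_r\cap D_{rs})$. ∎
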